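\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\RR{\mathcal R}
\def\GG{\mathcal G}
\def\LL{\mathcal L}
\def\WW{\mathcal W}

\begin{document}

\title[The sharp entropy bound in the ray graph]{The Sharp Entropy Bound for Translation Length in the Ray Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of the sphere that preserves a Cantor set and fixes a point outside it, and let $\tau$ be its translation length on the ray graph. Bavard, Calegari and Walker proved that $\tau\le h(f)/\log 2$ when $f$ is a $C^\infty$ diffeomorphism, and conjectured that smoothness is unnecessary. We prove that $\tau\le h(f)/\log 3$ for every homeomorphism, and that a smooth example attains equality.

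The proof uses an optimal bound for distance in terms of intersection number to build horseshoes on the circle at infinity, and then shows that every representative of the mapping class realizes their entropy. We also disprove the conjecture on coarse length growth that had been proposed as a way to remove the smoothness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Cantor set $K\subset\R^2$. Write $S^2=\R^2\cup\infty$, $\bar K:=K\cup\infty$ and $X:=S^2-\bar K$, and let $\Gamma$ be the mapping class group of $X$. We represent its elements by orientation-preserving homeomorphisms of $S^2$ that preserve $\bar K$.

A {\em ray} is an embedded arc from $\infty$ to a point of $K$ with interior in $X$. Calegari's {\em ray graph} $\RR$ \cite{Calegari} has a vertex for each isotopy class of rays, and two vertices are adjacent when they have representatives with disjoint interiors. By a theorem of Bavard \cite{Bavard} it is hyperbolic and unbounded. The {\em translation length} of $\gamma\in\Gamma$ is
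$$\tau(\gamma):=\lim_{n\to\infty}\frac{d_\RR(r,\gamma^n(r))}{n},$$
which does not depend on the ray $r$.

Let $h(f)$ denote topological entropy. Let $h(\gamma)$ be its infimum over all representatives of $\gamma$, and $h_\infty(\gamma)$ its infimum over those which are $C^\infty$ diffeomorphisms for some smooth structure on $S^2$. Bavard, Calegari and Walker \cite{BCW} showed that $\tau(\gamma)\le h_\infty(\gamma)/\log 2$, and conjectured the same bound with $h(\gamma)$ in place of $h_\infty(\gamma)$. We prove this with the best possible constant. The entropy we find lives away from $\bar K$, so we write $h_X(f)$ for the supremum of $h(f|_\Lambda)$ over compact $f$-invariant sets $\Lambda\subset X$, the empty set having entropy $0$.

\begin{thmA}
Let $f$ be any homeomorphism of $S^2$ representing $\gamma\in\Gamma$. Then
$$\tau(\gamma)\le\frac{h_X(f)}{\log 3}\le\frac{h(f)}{\log 3}.$$
In particular $\tau(\gamma)\le h(\gamma)/\log 3$ for all $\gamma\in\Gamma$.
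\end{thmA}

The constant cannot be improved, even for diffeomorphisms.

\begin{thmB}
There is a class $\gamma\in\Gamma$ with $\tau(\gamma)=1$ which is represented by a $C^\infty$ diffeomorphism of entropy $\log 3$.
\end{thmB}

On a surface of finite type one bounds entropy from below by comparison with a pseudo-Anosov map \cite{FS,Handel}. For fine curve graphs, Fanoni, Hensel and Le Roux \cite{FHL} approximate translation length by means of finite invariant sets, under hypotheses such as density of periodic points. Here $K$ need not contain any periodic point, and we work directly in the universal cover of $X$.

\subsection*{Smoothness}

The {\em $\epsilon$-length} $V_\epsilon(\alpha)$ of a path $\alpha$ is the maximal number of disjoint subpaths of diameter at least $\epsilon$. The argument of \cite{BCW} bounds $\tau(\gamma)$ by the exponential growth rate of $V_\epsilon(f^n(\alpha))$ for a smooth ray $\alpha$, and then applies Yomdin's theorem \cite{Yomdin}. To treat homeomorphisms, that paper conjectures that this growth rate is at most $h(f)$ for every arc and every homeomorphism of a compact surface. This is false, and the failure can be forced by the mapping class.

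\begin{thmC}
There are a class $\gamma\in\Gamma$ with a representative of zero entropy, two arcs $\alpha_1,\alpha_2$, and an $\epsilon>0$, such that every representative $g$ of $\gamma$ satisfies
$$\limsup_{n\to\infty}\frac1n\log V_\epsilon(g^n(\alpha_j))=\infty$$
for at least one $j$. Moreover $h(\gamma)=0$ and $h_\infty(\gamma)=\infty$.
\end{thmC}

\subsection*{Invariant Sets}

Our proof of Theorem A applies to every compact totally disconnected $K\subset\R^2$ with at least two points, and every orientation-preserving $f$ which preserves $K$ and fixes $\infty$. In \cite{BCW} a translation length is also attached to a general compact invariant set, by collapsing its filled components to points. Entropy does not increase on passing to a factor, so that translation length is at most $h(f)/\log 3$ too.

\subsection*{Outline}

After the preliminaries of \S\ref{sec:rays}, the proof of Theorem A has three parts.

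In \S\ref{sec:divide} we show that rays at distance $d$ cross at least $(3^{d-1}-1)/2$ times. This refines the Divide by 2 Lemma of \cite{BCW}, and it is optimal for every $d$.

In \S\ref{sec:horseshoe} we find about $3^{n\tau(\gamma)}$ lifts of $f^n$ which play ping-pong on the circle at infinity. We call such a family an {\em ideal horseshoe}. The suggestion to look for horseshoes bounded by attracting and repelling rays is made in \cite[\S6.2]{BCW}, and these rays come from the work of Bavard and Walker \cite{BW1,BW2}.

In \S\ref{sec:entropy} we show that an ideal horseshoe with $M$ branches forces entropy at least $\log M$. The difficulty is that the lifts need not be quasi-isometries, so the orbits we construct might drift towards $\bar K$, where they could no longer be told apart. We confine most of them to a compact set by a chain of barriers, one for each iterate.

Theorems A and B are proved in \S\ref{sec:proof}, and Theorem C in \S\ref{sec:stretch}.

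\section{Rays, loops and spokes}\label{sec:rays}

\begin{convention}
A {\em loop} is an embedded circle in $X\cup\infty$ through $\infty$, both of whose complementary disks meet $K$. Intersections of rays and loops are counted in $X$, so common endpoints are ignored. We write $i(\alpha,\beta)$ for the least number of intersections between transverse representatives of two isotopy classes, and call the classes {\em disjoint} if this is zero. It can be infinite only for two rays with the same endpoint in $K$.
\end{convention}

Give $X$ a complete hyperbolic metric of the first kind (see \cite{BW2}). Write $\pi:\HH\to X$ for the universal cover, $\Pi$ for the deck group, and $\overline\HH=\HH\cup\partial\HH$. We use the upper half-plane model, normalized so that the puncture $\infty$ corresponds to $\infty\in\partial\HH$, with stabilizer generated by $z\mapsto z+1$. We use three standard facts.
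\begin{enumerate}
\item Every lift of a homeomorphism of $X$ extends to a homeomorphism of $\overline\HH$ \cite{CC}.
\item Any two open intervals of $\partial\HH$ are joined by the axis of a hyperbolic element of $\Pi$.
\item Every ray or loop is isotopic to a unique geodesic, and its lifts have the same ideal endpoints as the lifts of that geodesic. Geodesic representatives minimize intersections. See \cite{BW1,BW2}.
\end{enumerate}
If $G$ is a lift of a homeomorphism and $\ell\subset\HH$ is a geodesic, then $G_*\ell$ denotes the geodesic with the same endpoints as $G(\ell)$.

A {\em spoke} is an oriented simple complete geodesic of $X$ issuing from the cusp $\infty$. Geodesic rays and oriented geodesic loops are examples. A spoke lifts to a vertical line, and the foot of this line identifies the set of spokes with a closed subset of $\R/\Z$. The group $\Gamma$ acts on $\R/\Z$ by orientation-preserving homeomorphisms. It preserves the set of spokes and the relation of {\em crossing}, by which we mean transverse intersection.

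\begin{definition}
Let $z$ be a crossing point of spokes $\xi,\eta$ such that the initial segments $\xi[\infty,z]$ and $\eta[\infty,z]$ meet only at $z$. Their union is a {\em corner} of $\xi$ and $\eta$, and the two segments are its {\em sides}.
\end{definition}

A corner is a loop, because distinct vertical lines in $\HH$ do not meet. Any two spokes that cross have a corner. Corners are the unicorn arcs of Hensel, Przytycki and Webb, and the next lemma is from \cite{HPW}.

\begin{lemma}\label{lem:corners}
\leavevmode
\begin{enumerate}
\item Let $\mu$ be a corner of $\xi$ and $\eta$, and let $\zeta$ be a spoke whose underlying geodesic differs from both. If $\zeta$ meets $\mu$, its first point on $\mu$ determines a corner of $\zeta$ with $\xi$ or with $\eta$, which is disjoint from $\mu$ up to isotopy.
\item Two oriented geodesic loops $\alpha,\beta$ are joined by a finite sequence of loops in which consecutive terms are disjoint up to isotopy, and all intermediate terms are corners of $\alpha$ and $\beta$.
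\end{enumerate}
\end{lemma}
\begin{proof}
For (1), push the shared segment to the side from which $\zeta$ arrives. For (2), travel along $\beta$ and record each crossing that is earlier on $\alpha$ than all previous ones. These crossings define corners. Consecutive terms of the resulting sequence meet only in segments issuing from $\infty$, and these can be pushed apart.
\end{proof}

\section{The Divide by 3 Lemma}\label{sec:divide}

We begin with the dual tree argument of \cite{BCW}, in the form in which we need it.

\begin{lemma}\label{lem:chords}
Let $\Delta\subset S^2$ be a disk bounded by a loop. Suppose $\Delta$ contains finitely many arcs with disjoint interiors in $\operatorname{int}(\Delta)-K$. Suppose all of them are chords, except possibly one which joins $\partial\Delta$ to a point of $K$. Then some ray with interior in $\operatorname{int}(\Delta)$ crosses each chord at most once and is disjoint from the exceptional arc.
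\end{lemma}
\begin{proof}
The graph dual to the chords is a tree. Follow an embedded path in this tree from a region adjacent to $\infty$ to a region that meets $K$, and stop on first reaching $K$. The exceptional arc does not disconnect its region, so it can be avoided.
\end{proof}

\begin{lemma}[Divide by 3]\label{lem:divide}
Let $\alpha,\beta$ be rays with $1\le i(\alpha,\beta)=N<\infty$. Then some ray $\mu$ disjoint from $\alpha$ satisfies $i(\mu,\beta)\le(N-1)/3$.
\end{lemma}
\begin{proof}
Take representatives with $N$ crossings, and let $x$ be the first crossing along $\beta$. Suppose that along $\alpha$ there are $k$ crossings before $x$ and $l$ after it, so that $k+l=N-1$. We give two candidates for $\mu$.

The first follows $\beta$ to $x$ and then $\alpha$ to its endpoint. After a small push it is disjoint from $\alpha$ and crosses $\beta$ exactly $l$ times.

For the second, let $\Delta$ be the disk bounded by $\alpha[\infty,x]\cup\beta[\infty,x]$ that does not contain the rest of $\alpha$. This disk meets $K$, since otherwise the first candidate would be isotopic to $\alpha$, although $l<N$. Just after $x$ the ray $\beta$ is outside $\Delta$. So $\beta$ meets the interior of $\Delta$ in chords whose endpoints are distinct points among the $k$ early crossings, and possibly in a terminal arc. There are at most $k/2$ chords. Lemma~\ref{lem:chords} gives a ray disjoint from $\alpha$ which crosses $\beta$ at most $k/2$ times.

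Finally, $\min(l,k/2)\le(l+k)/3=(N-1)/3$.
\end{proof}

\begin{corollary}\label{cor:log}
If $d_\RR(\alpha,\beta)\ge d\ge1$ then $i(\alpha,\beta)\ge(3^{d-1}-1)/2$. Hence
$$d_\RR(\alpha,\beta)\le 1+\log_3\bigl(2\,i(\alpha,\beta)+1\bigr).$$
\end{corollary}
\begin{proof}
The case $d=1$ is trivial. If $d\ge2$ and $N=i(\alpha,\beta)$ is finite, then $N\ge1$ and the ray $\mu$ of Lemma~\ref{lem:divide} has $d_\RR(\mu,\beta)\ge d-1$. By induction $(N-1)/3\ge(3^{d-2}-1)/2$.
\end{proof}

We will see in \S\ref{sec:proof} that equality occurs for every $d$.

\section{From translation length to ideal horseshoes}\label{sec:horseshoe}

\begin{definition}\label{def:horseshoe}
Let $g$ be a homeomorphism of $X$ and let $M\ge2$. An {\em ideal horseshoe} for $g$ with $M$ {\em branches} consists of lifts $G_1,\dots,G_M$ of $g$, and disjoint nondegenerate closed intervals $I_1,J_1,I_2,J_2\subset\partial\HH$ in this cyclic order, with the following properties. Put $I:=I_1\cup I_2$ and $J:=J_1\cup J_2$.
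\begin{enumerate}
\item Each $G_i$ sends one of $I_1,I_2$ into $I_1$ and the other into $I_2$. The closed convex hulls in $\overline\HH$ of the sets $G_i(I)$ are pairwise disjoint.
\item The same holds for the maps $G_i^{-1}$ and the intervals $J_1,J_2$.
\end{enumerate}
\end{definition}

Throughout this section $f$ represents a class $\gamma$ with $\tau:=\tau(\gamma)>0$.

\subsection{Height}

Fix a ray $r_0$ and define the {\em height} of a ray $r$ by
$$\theta(r):=\inf_{n\in\Z}\bigl(d_\RR(r,\gamma^nr_0)+n\tau\bigr).$$
This is finite, since $d_\RR(r_0,\gamma^nr_0)\ge|n|\tau$ by subadditivity. It is $1$-Lipschitz, and $\theta(\gamma r)=\theta(r)+\tau$. For a loop $\lambda$, let $\theta(\lambda)$ be the infimum of $\theta(r)$ over rays $r$ disjoint from $\lambda$. Then $\theta(\gamma\lambda)=\theta(\lambda)+\tau$. Rays on opposite sides of $\lambda$ are disjoint, so any two rays disjoint from $\lambda$ are at distance at most $2$. Thus
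\begin{equation}\label{eq:height}
\theta(r)-2\le\theta(\lambda)\le\theta(r)\quad\text{if $r$ is disjoint from $\lambda$.}
\end{equation}

\begin{lemma}\label{lem:height}
Let $\lambda,\lambda'$ be geodesic loops and put $\delta:=|\theta(\lambda)-\theta(\lambda')|$.
\begin{enumerate}
\item If some ray is disjoint from both, then $\delta\le2$. This applies when $\lambda$ and $\lambda'$ do not cross.
\item In general $\delta\le3+\log_3(2\,i(\lambda,\lambda')+3)$.
\item If some spoke crosses neither of them, then $\delta\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{eq:height}. If the loops do not cross, every complementary region is adjacent to $\infty$, so a region that meets $K$ contains a suitable ray. In (2) and (3) we may therefore assume $N:=i(\lambda,\lambda')\ge1$.

For (2), apply Lemma~\ref{lem:chords} in a disk bounded by $\lambda$. This gives a ray $r$ disjoint from $\lambda$ which crosses $\lambda'$ at most $N+1$ times. Apply it again, to the arcs of $r$ in a disk bounded by $\lambda'$. This gives a ray $r'$ disjoint from $\lambda'$ with $i(r,r')\le N+1$. Now use Corollary~\ref{cor:log} and \eqref{eq:height}.

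For (3), the spoke lies in a component $W$ of $S^2-(\lambda\cup\lambda')$, which is an open disk. If $W$ meets $K$ then it contains a ray, and (1) applies. Otherwise $W$ lifts to a finite-sided convex polygon whose ideal vertices are lifts of the cusp $\infty$. A complete geodesic in this polygon joins two ideal vertices. So the spoke is a loop disjoint from both $\lambda$ and $\lambda'$, and we apply (1) twice.
\end{proof}

\subsection{Limit spokes}

Fix an oriented geodesic loop $a_0$, and let $a_n$ be the spoke $\gamma^n(a_0)$. The next statement can be extracted from the description of $\partial\RR$ in \cite{BW1,BW2}. We give a direct proof, using the same kind of surgery.

\begin{proposition}\label{prop:cross}
Suppose $\tau\ge2$. Let $\xi^+$ and $\xi^-$ be accumulation points of $a_n$ in $\R/\Z$ as $n\to+\infty$ and $n\to-\infty$ respectively. Then $\xi^+$ crosses $\xi^-$.
\end{proposition}
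\begin{proof}
Add a constant to $\theta$ so that $\theta(a_n)=n\tau$.

\medskip
\noindent{\bf Step 1: heights of corners.} We claim there is a constant $C$ such that, for $m<n$, every corner $\mu$ of $a_m$ and $a_n$ satisfies
$$m\tau-C\le\theta(\mu)\le n\tau+C.$$
If $n=m+1$, then $\mu$ has intersection number at most $i(a_0,a_1)$ with each of $a_m$ and $a_{m+1}$. By Lemma~\ref{lem:height}(2), its height is within a constant $C_0\ge0$ of both $m\tau$ and $(m+1)\tau$. Put $C:=C_0+2$ and induct on $n-m$.

If $n-m\ge2$, then by Lemma~\ref{lem:corners}(1) the loop $\mu$ is disjoint from $a_{m+1}$, or from a corner of $a_m$ and $a_{m+1}$, or from a corner of $a_{m+1}$ and $a_n$. Each of these has height at least $m\tau-C_0$; in the last case this follows from the inductive hypothesis and $\tau\ge2$. Lemma~\ref{lem:height}(1) gives the lower bound. The upper bound is proved in the same way using $a_{n-1}$.

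\medskip
\noindent{\bf Step 2: passing to the limit.} Fix $m$ so large that $m\tau-C>25$, and that neither $a_m$ nor $a_{-m}$ has the same underlying geodesic as $\xi^+$ or $\xi^-$. The sides of a corner meet transversely at one point, and near the cusp they lift to distinct vertical lines. So a corner persists, up to isotopy, when one of its spokes is replaced by a nearby spoke. By Step 1, every corner of $\xi^+$ and $a_m$ has height greater than $25$, and every corner of $\xi^-$ and $a_{-m}$ has height less than $-25$.

\medskip
\noindent{\bf Step 3: conclusion.} Suppose $\xi^+$ and $\xi^-$ do not cross. For each $s\in\{-20,0,20\}$ we find a loop of height within $3$ of $s$ which misses $\xi^+$ or $\xi^-$. Two of these three loops then miss the same spoke, and their geodesic representatives contradict Lemma~\ref{lem:height}(3).

By Lemmas~\ref{lem:corners}(2) and \ref{lem:height}(1), some corner $\mu$ of $a_m$ and $a_{-m}$ has $|\theta(\mu)-s|\le1$. If $\xi^+$ misses $\mu$ we are done. Otherwise Lemma~\ref{lem:corners}(1) gives a corner $\nu$ of $\xi^+$ with $a_m$ or $a_{-m}$, and $|\theta(\nu)-s|\le3$. By Step 2 it is a corner with $a_{-m}$.

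Suppose $\xi^-$ meets the side of $\nu$ on $a_{-m}$. Its first point on that side determines a corner of $\xi^-$ and $a_{-m}$. This corner can be pushed off $\nu$, because $\xi^-$ does not cross $\xi^+$. So its height is at least $-25$, contrary to Step 2. Hence $\xi^-$ misses that side, and therefore misses all of $\nu$.
\end{proof}

\subsection{The key estimate}

\begin{proposition}\label{prop:key}
After replacing $f$ by a positive power, and $\tau$ by the corresponding multiple, there is $c>0$ such that for all large $n$ the map $f^n$ has an ideal horseshoe with at least $c\,3^{n\tau}$ branches.
\end{proposition}
\begin{proof}
We build a rectangle from two invariant spokes, and count the lifts of $f^n$ that stretch it across itself.

\medskip
\noindent{\bf Step 1: invariant spokes.} Pass to a power so that $\tau\ge2$. If $\gamma$ had irrational rotation number on $\R/\Z$, the forward and backward accumulation sets of $(a_n)$ would coincide. This contradicts Proposition~\ref{prop:cross}, since no spoke crosses itself. So after passing to a further power, $f$ has a lift $\tilde f$ that fixes $\infty$ and some point of $\R$.

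A point of $\R$ representing $a_0$ is not fixed by $\tilde f$. Its forward and backward orbits converge to fixed points $p$ and $q$, with no fixed point between them. Reflecting the picture if necessary, assume $p<q$. Then $\tilde f$ moves every point of $(p,q)$ towards $p$. The points $p,q$ represent $\gamma$-invariant spokes $\xi^+,\xi^-$, which cross by Proposition~\ref{prop:cross}. As these spokes are distinct and the fixed set of $\tilde f$ is $\Z$-invariant, $q-p<1$.

Let $\ell^+$ and $\ell^-$ be the vertical lines over $p$ and $q$. Call their $\Pi$-translates {\em positive} and {\em negative leaves}. Lifts of $f$ permute the leaves of each sign via $G\mapsto G_*$. Leaves of the same sign do not cross. In particular a leaf which is not vertical is a semicircle of Euclidean diameter at most $1$.

\medskip
\noindent{\bf Step 2: endpoints of leaves.} No nontrivial $T\in\Pi$ fixes $p$. Indeed, if $T$ were parabolic, $\xi^+$ would be a ray or loop fixed by $\gamma$, which is impossible as $\gamma$ raises heights. If $T$ were hyperbolic, $\xi^+$ would spiral onto a simple closed geodesic disjoint from it. The disk bounded by this geodesic and containing $\infty$ meets $K$, and is not separated by $\xi^+$. So it contains a loop $\lambda$ missing $\xi^+$. Then $\xi^+$ crosses none of the geodesic loops $\gamma^n\lambda$, contrary to Lemma~\ref{lem:height}(3). The same argument applies to $q$.

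Thus two distinct leaves of the same sign can share only the cusp from which they both issue. In that case no leaf crosses both: moving the cusp to $\infty$, such a leaf would have diameter greater than $1$. We conclude the following.
\begin{itemize}
\item The positive leaves crossing $\ell^-$ are nested semicircles with no common endpoints. Each has its left endpoint in $(p,q)$, so $\tilde f_*$ moves it strictly up.
\item The negative leaves crossing $\ell^+$ are nested semicircles with no common endpoints. Each has its right endpoint in $(p,q)$, so $\tilde f_*$ moves it strictly down.
\end{itemize}

\medskip
\noindent{\bf Step 3: counting crossings.} Crossing points of $\xi^+$ and $\xi^-$ correspond bijectively to elements $T\in\Pi$ for which $T\ell^+$ crosses $\ell^-$. Their order along $\xi^-$ is the order of the leaves $T\ell^+$ from top to bottom, and their order along $\xi^+$ is that of the leaves $T^{-1}\ell^-$. The map $T\mapsto\tilde fT\tilde f^{-1}$ permutes the crossings and preserves both orders. By Step 2 it moves each crossing later along $\xi^+$ and earlier along $\xi^-$.

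Choose a crossing $T_0$ which defines a corner, and put $T_j:=\tilde f^jT_0\tilde f^{-j}$. Then $T_j$ defines a corner $\lambda_j$, with sides $u_j\subset\xi^+$ and $v_j\subset\xi^-$. The segments $u_j$ increase with $j$ and the $v_j$ decrease. A lift of $\lambda_j$ joins $\infty$ to $T_j(\infty)=\tilde f^jT_0(\infty)$, so $\lambda_j$ represents $\gamma^j\lambda_0$.

For $n>k$, the loops $\lambda_k$ and $\lambda_n$ overlap in $u_k$ and $v_n$. These segments issue from $\infty$, so the overlaps can be removed without creating crossings. All other common points belong to $u_n\cap v_k$. Lemma~\ref{lem:height}(2) now gives
\begin{equation}\label{eq:count}
2\,|u_n\cap v_k|+3\;\ge\;2\,i(\lambda_k,\lambda_n)+3\;\ge\;3^{(n-k)\tau-3}.
\end{equation}

\medskip
\noindent{\bf Step 4: the rectangle.} Let $e^-:=T_0^{-1}\ell^-$ have endpoints $y'<y$, and let $e^+:=T_k\ell^+$ have endpoints $x<x'$. Since $x\to p$ as $k\to\infty$, we may fix $k$ so that
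$$y'<p<x<y<q<x'.$$
The leaves $\ell^\pm,e^\pm$ bound a quadrilateral $R$ with one ideal vertex, as in Figure~\ref{fig:rectangle}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-2.8,0)--(5.8,0);
\draw[thick,red] (0,0)--(0,3.3) node[above]{$\ell^+$};
\draw[thick,blue] (3,0)--(3,3.3) node[above]{$\ell^-$};
\draw[thick,red] (5.2,0) arc (0:180:2.2);
\draw[thick,blue] (2.2,0) arc (0:180:2.2);
\node[red] at (5,1.8) {$e^+$};
\node[blue] at (-2,1.8) {$e^-$};
\node at (1.5,2.7) {$R$};
\node at (-2.2,-0.35) {$y'$}; \node at (0,-0.4) {$p$};
\node at (0.8,-0.4) {$x$}; \node at (2.2,-0.4) {$y$};
\node at (3,-0.4) {$q$}; \node at (5.2,-0.35) {$x'$};
\end{tikzpicture}
\caption{The rectangle $R$. Positive leaves are red and negative leaves are blue.}
\label{fig:rectangle}
\end{figure}

Let $\LL^+$ be the set of positive leaves that separate $\ell^+$ from $e^+$, including these two. It consists of $\ell^+$ and the positive leaves that cross $\ell^-$ at or above $e^+$. Define $\LL^-$ in the same way using $\ell^-$ and $e^-$. Every pair in $\LL^+\times\LL^-$ other than $(\ell^+,\ell^-)$ crosses, and it does so in the compact set $R\cap\{\operatorname{Im}z\le1/2\}$. By proper discontinuity there is a constant $\kappa$ such that any crossing pair of leaves is carried into $\LL^+\times\LL^-$ by at most $\kappa$ elements of $\Pi$. Lifts of the same map differ by elements of $\Pi$. So for each $n\in\Z$, a crossing pair of leaves belongs to $G_*\LL^+\times G_*\LL^-$ for at most $\kappa$ lifts $G$ of $f^n$.

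\medskip
\noindent{\bf Step 5: selecting the branches.} Let $\GG_n$ be the set of lifts $G=T\tilde f^n$, where $T$ corresponds to a point of $u_n\cap v_k$. For $G\in\GG_n$, the leaf $G_*\ell^+$ crosses $\ell^-$ at or above $e^+$, and $G^{-1}_*\ell^-$ crosses $\ell^+$ at or above $e^-$.

The second property shows that $\ell^-\in G_*\LL^-$ and that $\ell^-$ crosses every leaf of $G_*\LL^+$. So $G_*\LL^+$ is an interval in the ordered set of positive leaves crossing $\ell^-$, with ends $G_*\ell^+$ and $G_*e^+$. By Step 4, a given positive leaf lies in this interval for at most $\kappa$ elements $G\in\GG_n$. The same statements hold for the intervals $G_*^{-1}\LL^-$ of negative leaves crossing $\ell^+$.

Discard the at most $2\kappa$ elements $G$ with $e^+\in G_*\LL^+$ or $e^-\in G_*^{-1}\LL^-$. For the others, $G_*\LL^+$ lies strictly above $e^+$ and $G_*^{-1}\LL^-$ lies strictly above $e^-$. Join two of them by an edge if their positive intervals meet or their negative intervals meet. When two intervals meet, one contains an end of the other. So this graph has at most $4\kappa$ times as many edges as vertices. By Tur\'an's theorem it has an independent set $G_1,\dots,G_M$ with
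$$M\ge\frac{|u_n\cap v_k|-2\kappa}{8\kappa+1}.$$
By \eqref{eq:count}, $M\ge c\,3^{n\tau}$ for some $c>0$ and all large $n$.

The strip between $\ell^+$ and $e^+$ has ideal boundary $[p,x]\cup[x',\infty]$. Each $G_i$ carries this set to the ideal boundary of the strip between $G_{i*}\ell^+$ and $G_{i*}e^+$, which consists of a compact interval in $(p,x)$ and a compact interval in $(x',\infty)$. By independence and Step 2, these strips have disjoint closures in $\overline\HH$. The maps $G_i^{-1}$ treat the strip between $\ell^-$ and $e^-$ in the same way. So for large $t$ the intervals
$$I_1=[p,x],\qquad J_1=[y,q],\qquad I_2=[x',t],\qquad J_2=[-t,y']$$
satisfy Definition~\ref{def:horseshoe}.
\end{proof}

\section{From ideal horseshoes to entropy}\label{sec:entropy}

This section does not involve the ray graph. Fix an ideal horseshoe $G_1,\dots,G_M$ for a homeomorphism $g$. Choose axes $A$ and $B$ of hyperbolic elements of $\Pi$, with $A$ joining $I_1$ to $I_2$ and $B$ joining $J_1$ to $J_2$. For a word $w=i_1\cdots i_j$ of length $|w|=j$, put
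$$G_w:=G_{i_1}\circ\cdots\circ G_{i_j},\qquad A_w:=G_w(A).$$
The line $A_w$ is the actual image of $A$, and may be very far from a geodesic. Its closure is an arc in $\overline\HH$ from $I_1$ to $I_2$. We say that its side containing $J_2$ is {\em above} it and its side containing $J_1$ is {\em below} it. The relation of lying above is transitive for such arcs.

The convex hulls of the sets $G_w(I)$ with $|w|=j$ are pairwise disjoint, by induction on $j$, and each separates $J_1$ from $J_2$. This orders the $M^j$ words of length $j$ from bottom to top. The hull for $wi$ lies in the hull for $w$, so the orders are compatible with taking prefixes. Let $s(w)$ be the proportion of words of length $|w|$ that are below $w$. Call $w$ {\em central} if at least a tenth of the words of its length are below it and at least a tenth are above it. A word with a central prefix is central.

\begin{lemma}[Barriers]\label{lem:barriers}
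There is $j_0$ such that the union of the lines $A_w$, over all central words $w$ with $|w|>j_0$, accumulates on $\partial\HH$ only in $I$.
\end{lemma}
\begin{proof}
We compare lines whose words differ in length by one, and then chain the comparisons together.

\medskip
\noindent{\bf Step 1: consecutive lengths.} We claim there is a positive integer $C$ such that $A_v$ lies above $A_u$ whenever
\begin{equation}\label{eq:gap}
|v|=|u|+1\quad\text{and}\quad s(v)\ge s(u)+(C+1)M^{-|u|}.
\end{equation}
An infinite cyclic subgroup of $\Pi$ acts cocompactly on $G_1(A)$, so this line lies within some distance $D$ of $G_{1*}A$. Every lift of $g$ has the form $TG_1$ with $T\in\Pi$, so the same $D$ works for every lift. Since $A$ covers a closed geodesic, the number of $\Pi$-translates of $A$ meeting a closed $D$-ball centered on $A$ is bounded. Let $C$ exceed this bound.

Assume \eqref{eq:gap}. At least $C$ words $w$ of length $|u|$ lie strictly between $u$ and the prefix of $v$ of that length. Apply $G_u^{-1}$ to all the lines concerned. Then $A_u$ becomes $A$. The lines $A_w$ become distinct $\Pi$-translates of $A$, because $G_u^{-1}G_w\in\Pi$. The line $A_v$ becomes $G(A)$, where $G:=G_u^{-1}G_v$ is a lift of $g$. By the order of their endpoints, all of these translates separate $A$ from $G_*A$. If $G(A)$ met $A$, a segment of length at most $D$ would join $A$ to $G_*A$ and cross all of them, contrary to the choice of $C$. So $A_v$ is disjoint from $A_u$. Its endpoints are above $A_u$, and the claim follows.

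\medskip
\noindent{\bf Step 2: the chain.} Choose $j_0$ with $2(C+1)M^{-j_0}\le1/10$. Let $u_{j_0}$ be the lowest word of length $j_0$. For $j\ge j_0$ let $u_{j+1}$ be the word of length $j+1$ with
$$s(u_{j+1})=s(u_j)+(C+1)M^{-j}.$$
Summing the geometric series shows that these words exist and that $s(u_j)\le1/10$ for all $j$. By Step 1, each $A_{u_{j+1}}$ lies above $A_{u_j}$. If $w$ is central of length $j+1>j_0$, then $s(w)\ge s(u_{j+1})$, so $A_w$ also lies above $A_{u_j}$. By transitivity, $A_w$ lies above $A_{u_{j_0}}$.

Symmetrically, $A_w$ lies below the line of the highest word of length $j_0$. The closure of the set of points above the first of these two fixed lines and below the second meets $\partial\HH$ only in $I$.
\end{proof}

\begin{proposition}\label{prop:entropy}
If $g$ has an ideal horseshoe with $M$ branches, then $h_X(g)\ge\log M$.
\end{proposition}
\begin{proof}
We construct orbits with prescribed itineraries in a compact set, and then show that most of them are separated.

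\medskip
\noindent{\bf Step 1: a compact set.} Apply Lemma~\ref{lem:barriers}, and apply it also to the maps $G_i^{-1}$, the intervals $J_1,J_2$ and the axis $B$. In the second application words are read backwards, since $G_w^{-1}=G_{i_j}^{-1}\cdots G_{i_1}^{-1}$. Fix a large $k$. At least three quarters of the words of length $k$ are central in each of the two senses. So the set $\WW$ of those central in both has $|\WW|\ge M^k/2$.

Let $Z^+$ be the closure in $\overline\HH$ of the union of $A$ and all $G_w(A)$, where $w$ ranges over concatenations of words in $\WW$. Define $Z^-$ likewise using $B$ and the lines $G_w^{-1}(B)$. Then $Z^+\cap\partial\HH\subset I$ and $Z^-\cap\partial\HH\subset J$. Hence $Q:=Z^+\cap Z^-$ is a compact subset of $\HH$.

\medskip
\noindent{\bf Step 2: orbits.} For a sequence $\omega=(w_1,w_2,\dots)$ in $\WW$, put $G_{\omega,t}:=G_{w_t}\cdots G_{w_1}$. For each $L$, the line $G_{\omega,L}^{-1}(B)$ joins $J_1$ to $J_2$, so it meets $A$ at some point $z$. For $0\le t\le L$ we have
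$$G_{\omega,t}(z)\in G_{w_t\cdots w_1}(A)\cap G^{-1}_{w_L\cdots w_{t+1}}(B)\subset Q.$$
By compactness there is a point $z_\omega$ with $G_{\omega,t}(z_\omega)\in Q$ for all $t\ge0$. Put $F:=g^k$. The points $\pi(z_\omega)$ lie in the compact forward-invariant set
$$Y:=\{x\in X: F^t(x)\in\pi(Q)\text{ for all }t\ge0\}.$$

\medskip
\noindent{\bf Step 3: separation.} Choose $\rho>0$ so that every nontrivial element of $\Pi$ moves each point within $\rho$ of $Q$ by more than $2\rho$. Choose $\epsilon\in(0,\rho]$ so that $d(G_wz,G_wz')\le\rho$ whenever $w\in\WW$, $z\in Q$ and $d(z,z')\le\epsilon$. Let $\Sigma$ be the finite set of $T\in\Pi$ with $d(Q,TQ)\le\epsilon$.

Suppose the $F$-orbits of $\pi(z_\omega)$ and $\pi(z_{\omega'})$ stay within hyperbolic distance $\epsilon$ for $0\le t\le L$. Pick $T\in\Sigma$ with $d(z_\omega,Tz_{\omega'})\le\epsilon$. We claim that
$$d(G_{\omega,t}z_\omega,\;G_{\omega,t}Tz_{\omega'})\le\epsilon\qquad(0\le t\le L).$$
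Given this for $t-1$, the two points at time $t$ are within $\rho$. Some $\Pi$-translate of the second is within $\epsilon$ of the first, and by the choice of $\rho$ it is the trivial translate. This proves the claim.

Taking $t=L$ shows that the deck transformation $T':=G_{\omega,L}TG_{\omega',L}^{-1}$ belongs to $\Sigma$. So for a given $\omega$ there are at most $|\Sigma|^2$ possibilities for $G_{\omega',L}$. This map determines the first $L$ terms of $\omega'$, since distinct words of the same length send $I$ to disjoint sets. Consequently $Y$ contains at least $|\WW|^L/|\Sigma|^2$ points whose orbits are pairwise $\epsilon$-separated by time $L$. Letting $L\to\infty$ gives $h(F|_Y)\ge\log(M^k/2)$.

The compact $F$-invariant set $Y_0:=\bigcap_{t\ge0}F^t(Y)$ carries every invariant measure of $F|_Y$, so it has the same entropy. The set $\bigcup_{j=0}^{k-1}g^j(Y_0)$ is compact and $g$-invariant. Thus $h_X(g)\ge\log M-(\log2)/k$, and we let $k\to\infty$.
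\end{proof}

\section{Proof of Theorems A and B}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
We may assume $\tau(\gamma)>0$. Replacing $f$ by $f^m$ multiplies both $\tau$ and $h_X$ by $m$, so we may pass to the power given by Proposition~\ref{prop:key}. Then Proposition~\ref{prop:entropy} gives
$$n\,h_X(f)=h_X(f^n)\ge n\,\tau(\gamma)\log3+\log c$$
for all large $n$. Divide by $n$ and let $n\to\infty$.
\end{proof}

The example for Theorem B is a smooth realization of the pattern in Bavard's geodesic half-axis \cite{Bavard}, where each ray runs three times along its predecessor. The distance estimate in Step 2 below is a version of her argument.

\begin{proof}[Proof of Theorem B]
Let $D=E^-\cup S\cup E^+$ be a square $S$ with half-disks $E^-$ and $E^+$ attached on the left and right. Let $f$ be a $C^\infty$ Smale horseshoe with three legs, which maps $D$ into its interior as in Figure~\ref{fig:spiral}. The band $f(D)$ starts with $f(E^-)\subset\operatorname{int}E^-$ and crosses the middle of $S$. It turns in $E^+$, returns along the top of $S$, and turns around $f(E^-)$ in $E^-$. It then crosses the bottom of $S$ and ends with $f(E^+)\subset\operatorname{int}E^+$.

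\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[line width=9pt,black!25,line cap=round]
 (-2.5,0)--(2,0) arc (-90:90:0.6) --(-2,1.2) arc (90:270:1.2) --(2.9,-1.2);
\draw[thick] (2,2)--(-2,2) arc (90:270:2) --(2,-2);
\draw (-2,-2)--(-2,2);
\draw[thick,red] (2,-2) arc (-90:90:2) --cycle;
\fill (-2.5,0) circle (0.06); \node at (-2.5,-0.42) {$\infty$};
\fill[blue] (2.2,0.6) circle (0.07); \node[blue] at (3.2,0.6) {$K_0$};
\fill[blue] (2.8,-1.2) circle (0.06); \node[blue] at (3,-0.72) {$z_+$};
\node at (-4.1,1.4) {$E^-$}; \node at (0,2.3) {$S$};
\node at (4.1,1.4) {$E^+$}; \node[red] at (4.05,-1.2) {$\sigma$};
\end{tikzpicture}
\caption{The image $f(D)$, in grey. The Cantor set $K_0$ lies at the blue dot inside the right-hand bend.}
\label{fig:spiral}
\end{figure}

As usual, $S\cap f^{-1}(S)$ consists of three vertical strips, on which $f$ is affine, expanding horizontals and contracting verticals. The map $f$ contracts $E^-$ to a fixed point, which we take to be $\infty$, and contracts $E^+$ to a fixed point $z_+$. The map $f^{-1}$ contracts $S^2-D$ to a fixed point $z_-$. The nonwandering set consists of these three points and a copy of the full $3$-shift. Hence $h(f)=\log3$.

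Choose a Cantor set $K_0\subset\operatorname{int}E^+-f(D)$ inside the bend, and put
$$K:=\{z_-,z_+\}\cup\bigcup_{j\in\Z}f^j(K_0).$$
This is an invariant Cantor set disjoint from $E^-\cup S$. All Cantor sets in the plane are ambiently homeomorphic, so $f$ defines a class $\gamma\in\Gamma$.

\medskip
\noindent{\bf Step 1: nested half-planes.} Let $\sigma:=\partial E^+$. Let $\alpha$ be an arc from $\infty$ through $E^-$, and then horizontally across $S$ to $\sigma$. Lift it to an arc $\tilde\alpha$ from $\infty\in\partial\HH$ to a lift $\sigma_0$ of $\sigma$.

The arc $f(\alpha)$ crosses $\sigma$ three times and ends on $f(\sigma)$, which is disjoint from $\sigma$. Its first piece lies in the disk $E^-\cup S$, whose only puncture is $\infty$. So we may choose a lift $\tilde f$ fixing $\infty$ such that the three lifts of $\sigma$ crossed by $\tilde f(\tilde\alpha)$ are, in order, $\sigma_0$ and two lifts $\sigma_1,\sigma_2$. The second piece separates $K_0$ from $f(K_0)$ in $E^+$, so $\sigma_1\ne\sigma_0$. The third piece lies in $E^-\cup S$ and goes once around $\infty$. So some $T\in\Pi$ takes $\{\sigma_1,\sigma_2\}$ to $\{\sigma_0,\sigma_0+1\}$; in particular $\sigma_2\ne\sigma_1$.

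Let $W_j$ be the side of $\sigma_j$ away from $\infty$. Distinct lifts of $\sigma$ are disjoint, so
$$W_0\supset W_1\supset W_2\supset\tilde f(W_0).$$

\medskip
\noindent{\bf Step 2: distance.} Let $P\subset\R$ be the closed interval at infinity of $W_0$. Its integer translates are disjoint. Let $U$ be the set of rays whose lifts from $\infty$ end in $P+\Z$.

A ray $b\in\gamma U$ has a lift from $\infty$ to $\tilde f(P)$, whose endpoints are separated by both $\sigma_1$ and $\sigma_2$. Applying $T$ gives a lift of $b$ from $P$ to $P+1$. Every point of $\R-(P+\Z)$ lies strictly between the endpoints of an integer translate of this lift. So every ray disjoint from $b$ belongs to $U$. By equivariance, the $1$-neighborhood of $\gamma^{j+1}U$ in $\RR$ is contained in $\gamma^jU$.

Extend $\alpha$ inside $E^+$ to a ray $a$. Then $a\in U$. A ray $b$ disjoint from $\sigma$ is not in $U$: its lifts cannot end in the interior of $P$, nor at an endpoint, since a geodesic ray does not spiral onto a closed geodesic. Therefore
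\begin{equation}\label{eq:distance}
d_\RR(b,\gamma^ja)\ge j+1\qquad(j\ge0).
\end{equation}
Thus $\tau(\gamma)\ge1$, and Theorem A gives $\tau(\gamma)=1$.
\end{proof}

The same example shows that Corollary~\ref{cor:log} is exact. The ray $f^j(a)$ crosses $S$ in $3^j$ horizontal segments, so it meets $E^-$ in an initial arc and $(3^j-1)/2$ chords. Let $b$ run from $\infty$ to the round part of $\partial E^-$, avoiding the initial arc and crossing each chord at most once, and then continue outside $D$ to $K$. Then $i(b,\gamma^ja)\le(3^j-1)/2$. By \eqref{eq:distance}, equality holds in Corollary~\ref{cor:log} with $d=j+1$.

\section{Stretch factors}\label{sec:stretch}

Several candidates for the logarithmic stretch factor of $\gamma$ are compared in \cite[\S6.1]{BCW}. The first three are $h_\infty(\gamma)$, $h(\gamma)$, and the infimum over representatives of the largest growth rate of $\epsilon$-length of an arc. That paper asks whether the first two agree, and conjectures that the second bounds the third. For the class of Theorem C these quantities are $\infty$, $0$ and $\infty$. The construction places large twists in small wandering boxes near a saddle. They create intersections without changing the recurrent dynamics.

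\begin{proof}[Proof of Theorem C]
In this proof write $S^2=\R^2\cup\{\omega\}$, and let $\ast:=(-1,0)$ play the role of the isolated puncture $\infty$. Let $\varphi(x,y):=(\max(x,2x),y/2)$, which fixes $\ast$ and $\omega$.

\medskip
\noindent{\bf Step 1: the map.} For $n\ge1$ put $D_n:=2^{-n}[1,3/2]^2$. The boxes $\varphi^j(D_n)$, for $j\in\Z$ and $n\ge1$, are pairwise disjoint. Choose Cantor sets $C^-\subset(1,5/4)$ and $C^+\subset(5/4,3/2)$, and put $C:=C^-\cup C^+$. Let $K$ be the closure in $S^2$ of the union of all the sets $\varphi^j(2^{-n}(C\times C))$. It is perfect. It is contained in $(Z\times Z)\cup\{\omega\}$, where $Z:=\{0\}\cup\bigcup_{j\in\Z}2^jC$, and so is totally disconnected. Thus $K$ is a $\varphi$-invariant Cantor set missing $\ast$.

Mark four points of $K\cap D_n$, one in each of the four sets $2^{-n}(C^\pm\times C^\pm)$. Let $m_n\subset\operatorname{int}D_n-K$ be a simple closed curve that encloses the upper left and lower right marked points, but not the other two. Let $\psi$ be the identity outside the boxes $D_n$, and the $N_n$-th power of a Dehn twist about $m_n$ in $D_n$, supported away from $K$. The integers $N_n$ will be chosen below. Since the $D_n$ shrink to the origin, $\psi$ is a homeomorphism. Let $\gamma$ be the class of $f:=\varphi\circ\psi$.

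The map $f$ takes $\varphi^j(D_n)$ to $\varphi^{j+1}(D_n)$ and agrees with $\varphi$ outside these boxes. So every orbit in the open first quadrant tends to $\omega$, and every recurrent point of $f$ is fixed. By the variational principle, $h(f)=0$.

\medskip
\noindent{\bf Step 2: intersection numbers.} The curves
$$c:=\partial\bigl([-\tfrac12,\tfrac12]\times[1,\tfrac54]\bigr),\qquad c':=\partial\bigl([1,\tfrac54]\times[-\tfrac12,\tfrac12]\bigr)$$
miss $K\cup\{\ast\}$. We have $f^{2n}=\varphi^n\Psi\varphi^n$, where $\Psi$ is the product of the commuting maps $\varphi^{-j}\psi\varphi^j$ for $-n\le j<n$. Hence
$$i(f^{2n}(c),c')=i(\Psi\varphi^n(c),\varphi^{-n}(c')).$$
Fill in all punctures except $\ast$ and the four marked points of $D_n$. This cannot increase the right-hand side. By the Alexander trick in the other boxes, whose diameters tend to zero, $\Psi$ becomes isotopic to the $N_n$-th power of the twist about $m_n$. The curve $b:=\varphi^n(c)$ encloses the two lower marked points, and $l:=\varphi^{-n}(c')$ encloses the two left ones. So both meet $m_n$ essentially. The standard estimate for twists \cite[Proposition 3.4]{FM} gives
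$$i(f^{2n}(c),c')\ge N_n\,i(m_n,b)\,i(m_n,l)-i(b,l),$$
with the right side computed in the five-punctured sphere. Choose $N_n$ so that this is at least $2^{n^2}$.

\medskip
\noindent{\bf Step 3: conclusion.} Fix a closed annular neighborhood of $c'$ missing $K\cup\{\ast\}$, and let $\epsilon$ be the spherical distance between its boundary circles. If $g$ represents $\gamma$, then $g^{2n}(c)$ traverses this annulus at least $2^{n^2}$ times. Divide $c$ into two arcs $\alpha_1,\alpha_2$. Then
$$V_\epsilon(g^{2n}(\alpha_1))+V_\epsilon(g^{2n}(\alpha_2))\ge2^{n^2}-2,$$
which proves the first assertion.

The count of traversals holds for any curve isotopic to $c$. Under a diffeomorphism, for any smooth structure on $S^2$, the length of a smooth curve grows at most exponentially. So $\gamma$ has no smooth representative, and $h_\infty(\gamma)=\infty$.
\end{proof}

\end{document}
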